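# A short proof of Nagy's splitting theorem for almost Kähler manifolds satisfying Gray's second curvature condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy proved that an almost Kähler manifold satisfying Gray's second curvature condition is, near a generic point, the product of a manifold with parallel torsion and a "special" one. We give a short proof, in which the main step is one trace of the first Bianchi identity combined with the Ricci identity. A supplement proves, in the same notation, Nagy's later theorem that the torsion is parallel everywhere.

## 1. Statement and previous work

Let $(M,g,J)$ be almost Kähler, so that $\omega=g(J\cdot,\cdot)$ is closed. Let $\nabla$ be the Levi-Civita connection and $R^g$ its curvature. The manifold is of class $\mathcal{AK}_2$ if it satisfies Gray's second condition [G]:
$$R^g(X,Y,Z,W)=R^g(JX,JY,Z,W)+R^g(JX,Y,JZ,W)+R^g(JX,Y,Z,JW).\tag{$G_2$}$$

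The first canonical Hermitian connection is $D=\nabla+\eta$, where $\eta_X=\frac12(\nabla_XJ)J$. It preserves $g$ and $J$, and its torsion is $T(X,Y)=\eta_XY-\eta_YX$. *Parallel torsion* means $DT=0$.

The *Kähler nullity* is $\mathcal H=\{X:\nabla_XJ=0\}$, and we put $\mathcal V=\mathcal H^\perp$. An $\mathcal{AK}_2$ manifold is *special* if $\mathcal H$ has constant rank and $(\nabla_{\mathcal V}J)\mathcal V=\mathcal H$. Here and below, a tensor evaluated on subspaces denotes the span of its values.

**Theorem A.** *Let $(M,g,J)$ be of class $\mathcal{AK}_2$, and let $U$ be an open set on which the Kähler nullity has constant rank. Near every point of a dense open subset of $U$, the manifold $(M,g,J)$ is the Riemannian product of*

1. *a Kähler manifold,*
2. *an almost Kähler manifold with parallel torsion and zero Kähler nullity, and*
3. *a special $\mathcal{AK}_2$ manifold.*

*Any of the factors may be a point.*

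The product of the first two factors has parallel torsion. So Theorem A contains the main theorem of [N1] (Theorem 1.1 there).

**Previous results.** Apostolov, Armstrong and Drăghici [AAD] classified the non-Kähler $\mathcal{AK}_2$ manifolds of dimension four. Nagy [N1] proved the two-factor splitting in all dimensions. Using that theorem and [AAD], he showed in [N2] that every $\mathcal{AK}_2$ manifold has parallel torsion. In [N3] he treated Gray's third condition and obtained the three-factor splitting. That paper takes over the central step of [N1] unchanged, and I know of no other proof of that step.

**What is new.** The statements in this paper are Nagy's; the contribution is the proof. After its preliminaries, the proof in [N1, §§4–5] passes through fifteen lemmas, propositions and corollaries. It first decomposes $T(\mathcal V,\mathcal V)$ into two pieces. It then eliminates one piece using the second Bianchi identity and a partial Ricci tensor. Finally it splits the nullity by a triple-commutator identity.

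Here Lemmas 2 and 3 replace these three stages. Lemma 2 shows that certain explicit endomorphisms annihilate the restriction of the torsion to $\mathcal V$. Lemma 3 takes one trace of this fact and obtains a sum of squares. The proof needs no second Bianchi identity, Ricci tensor or second fundamental form, and it gives the three-factor splitting directly.

Lemma 1, the subspaces $V_0,V_1$, and the short argument that $V_0$ is parallel come from [N1, N3]. They are proved again here.

**Tools.** We write $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$, acting on all tensors, and use the same sign convention for $R^g$. We quote two textbook facts [KN, Ch. III §5 and Ch. IV §5].

- *First Bianchi identity.* The cyclic sum over $X,Y,Z$ of $R(X,Y)Z-T(T(X,Y),Z)-(D_XT)(Y,Z)$ is zero.
- *Local de Rham theorem.* An orthogonal $\nabla$-parallel splitting of $TM$ is locally tangent to a Riemannian product decomposition.

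## 2. The basic identities

Extend all tensors complex-linearly. Let $E=T^{1,0}M$, with Hermitian product $\langle a,b\rangle=g(a,\bar b)$. The letters $a,b,c,d$ denote vectors or local sections of $E$, and $X,Y$ denote arbitrary complex vectors.

The endomorphism $\eta_X$ is $g$-skew and interchanges $E$ and $\bar E$. Define a trilinear form on $E$ by
$$N(a,b,c)=-g(\eta_ca,b).$$
We have $(\nabla_X\omega)(a,Y)=-2i\,g(\eta_Xa,Y)$. Hence $d\omega(\bar c,a,b)=0$ gives $\eta_{\bar c}a=0$, and $d\omega(a,b,c)=0$ says that the cyclic sum of $N$ vanishes. Thus
$$N(a,b,c)=-N(b,a,c),\qquad N(a,b,c)=N(a,c,b)+N(c,b,a).\tag{1}$$
It follows that
$$T(E,\bar E)=0,\qquad T(E,E)\subset\bar E,\qquad g(T(a,b),c)=N(a,b,c).$$

At each point put
$$V=T(\bar E,\bar E),\qquad V_0=T(\bar V,\bar V),$$
and define $H$ and $V_1$ by the orthogonal decompositions
$$E=V\oplus H,\qquad V=V_0\oplus V_1.$$
Then
$$H=\{x:N(E,E,x)=0\},\qquad V_1\oplus H=\{x:N(V,V,x)=0\}.$$
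In particular, $H\oplus\bar H$ is the complexified Kähler nullity. From (1) we get
$$T(H,H)=0,\qquad T(V_1,V_1)=0,\tag{2}$$
$$N(v,x,w)=N(w,x,v)\qquad(v,w\in V,\ x\in V_1\oplus H).\tag{3}$$

**Lemma 1.** *On an $\mathcal{AK}_2$ manifold, $R(E,E)=0$. Moreover, for $v,w\in V$,*
$$D_XN=0\quad\text{for }X\in\bar E\oplus V,\tag{4}$$
$$(D_XN)(a,b,v)=0\quad\text{and}\quad(D_XT)(v,w)=0\quad\text{for all }X,\tag{5}$$
$$R(a,\bar b)c-R(c,\bar b)a=T(T(c,a),\bar b).\tag{6}$$

*Proof.* On vectors with $JX_k=i\epsilon_kX_k$, $\epsilon_k=\pm1$, condition $(G_2)$ reads
$$(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4)\,R^g(X_1,X_2,X_3,X_4)=0.$$
So $R^g$ vanishes whenever at least three of its arguments lie in $E$. Since $\nabla=D-\eta$,
$$R^g(X,Y)=R(X,Y)+[\eta_X,\eta_Y]-(D_X\eta)_Y+(D_Y\eta)_X-\eta_{T(X,Y)}.$$
The first two terms on the right preserve $E$, and the other three map it to $\bar E$. Therefore $g(R^g(\bar d,c)a,b)=0$ gives $D_{\bar d}N=0$. Likewise, the two components of $R^g(d,c)a=0$ give $R(d,c)a=0$ and
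$$(D_dN)(a,b,c)=(D_cN)(a,b,d).\tag{7}$$
As $R(d,c)$ is $g$-skew, it vanishes on $\bar E$ too. Thus $R(E,E)=0$, and by conjugation $R(\bar E,\bar E)=0$. Now
$$0=R(\bar a,\bar b)N=-D_{[\bar a,\bar b]}N=D_{T(\bar a,\bar b)}N,$$
which completes the proof of (4).

The first part of (5) follows from (4) and (7). The second part follows from the first, because $D_XN$ also satisfies (1). Finally, (6) is the $E$-component of the first Bianchi identity for $a,\bar b,c$. ∎

From now on we work on $U$, where $V$ and $H$ are smooth bundles. Whenever $D_XN=0$, the operator $D_X$ preserves $H$, and hence $D_{\bar X}$ preserves $V$. So (4) gives
$$D_XH\subset H\ \ (X\in\bar E\oplus V),\qquad D_XV\subset V\ \ (X\in E\oplus\bar V).\tag{8}$$

## 3. The torsion splits at each point

**Lemma 2.** *Let $x\in V_1\oplus H$ and $b\in V_0$. The endomorphism $Lv=T(T(v,x),\bar b)$ of $V$ satisfies*
$$N(Lu,v,w)+N(u,Lv,w)+N(u,v,Lw)=0\qquad(u,v,w\in V).\tag{9}$$

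*Proof.* We first show that $R(x,\bar b)$ preserves $V$ and annihilates $N|_V$. By (8) and (5), $D_X$ has both properties for every $X\in E\oplus\bar V$. By linearity we may take $\bar b=T(v,w)$, with $v,w$ local sections of $V$. Extend $x$ to a section of $E$. Then (5) gives
$$[x,\bar b]=D_x\bar b-D_{\bar b}x=T(D_xv,w)+T(v,D_xw)-D_{\bar b}x\ \in\ \bar V\oplus E.$$
So $R(x,\bar b)=[D_x,D_{\bar b}]-D_{[x,\bar b]}$ has both properties.

By (6), $R(x,\bar b)v=Lv+R(v,\bar b)x$. It therefore remains to show that $R(v,\bar b)x=0$ for $v\in V$.

For sections $v,w$ of $V$, (8) gives $[v,\bar w]\in V\oplus\bar V$. By (4) and its conjugate, $T$ is parallel along $V\oplus\bar V$. Hence $R(v,\bar w)$ annihilates $T$, and so it preserves $V$ and $V_0$. Its adjoint on $E$ is $R(w,\bar v)$, so it also preserves $H$ and $V_1$. By linearity in $x$ there are two cases.

- If $x\in H$, then $R(v,\bar b)x=R(x,\bar b)v-Lv$ lies in $H\cap V=0$.
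- If $x\in V_1$, then $R(b,\bar v)x=R(x,\bar v)b+T(T(x,b),\bar v)$ lies in $V_1\cap V_0=0$. Thus $R(b,\bar v)$ vanishes on $V_1$, and so does its adjoint $R(v,\bar b)$. ∎

The rest of this section is linear algebra at one point.

**Lemma 3.** *If $u\in\overline{T(V,x)}$ for some $x\in V_1\oplus H$, then $T(u,V_0)=0$.*

*Proof.* Choose a unitary basis $(e_i)$ of $V$ consisting of a basis $(e_\alpha)$ of $V_0$ and a basis $(e_\mu)$ of $V_1$. The index $\beta$ has the same range as $\alpha$. Put
$$u_i=\overline{T(e_i,x)}=\sum_j\overline{N(e_i,x,e_j)}\,e_j,\qquad m_{i\alpha\beta}=N(u_i,e_\alpha,e_\beta).$$
Since $T(V,V)=\bar V_0$, we must show that all $m_{i\alpha\beta}$ vanish.

By (3), the tensor $\sum_ie_i\otimes u_i$ is symmetric. So *we may exchange $e_i$ and $u_i$ in any bilinear expression summed over $i$.* In particular $\sum_iT(u_i,e_i)=0$.

Let $L_\alpha$ be the map of Lemma 2 for $b=e_\alpha$, and put $\xi=\sum_\alpha L_\alpha e_\alpha$. Then
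$$L_\alpha e_i=\overline{T(u_i,e_\alpha)}=\sum_\beta\overline{m_{i\alpha\beta}}\,e_\beta,$$
$$\bar\xi=\sum_\alpha T(u_\alpha,e_\alpha)=-\sum_\mu T(u_\mu,e_\mu).\tag{10}$$

Apply (9) for $L_\alpha$ to the triple $(e_i,e_\alpha,u_i)$, and sum over $i$ and $\alpha$. By (1), the first term is
$$\sum N(L_\alpha e_i,e_\alpha,u_i)=\sum\overline{m_{i\alpha\beta}}\,(m_{i\alpha\beta}-m_{i\beta\alpha})=\tfrac12\sum|m_{i\alpha\beta}-m_{i\beta\alpha}|^2.$$
In the second term, exchange $e_i$ and $u_i$, use $N(V,V,V_1)=0$, and then apply (1) and (10):
$$\sum_iN(e_i,\xi,u_i)=\sum_\alpha N(u_\alpha,\xi,e_\alpha)=|\xi|^2+\sum_\alpha N(e_\alpha,\xi,u_\alpha).$$
In the third term, exchange $e_i$ and $u_i$:
$$\sum N(e_i,e_\alpha,L_\alpha u_i)=\sum N(u_i,e_\alpha,L_\alpha e_i)=\sum|m_{i\alpha\beta}|^2.$$
Altogether,
$$\sum|m_{i\alpha\beta}|^2+\tfrac12\sum|m_{i\alpha\beta}-m_{i\beta\alpha}|^2+|\xi|^2=\sum_\alpha N(\xi,e_\alpha,u_\alpha).\tag{11}$$

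If $x\in V_1$, then $u_\mu=0$ by (2), so $\xi=0$ by (10). Then (11) gives $m=0$, which proves the lemma for $x\in V_1$.

For general $x$, (10) shows that $\xi\in\overline{T(V,V_1)}$. By the case just proved, $T(\xi,V_0)=0$. So the right side of (11) vanishes again, and $m=0$. ∎

**Corollary 4.** *At every point of $U$,*
$$T(V_0,V_0)=\bar V_0,\qquad T(V_0,V_1\oplus H)=0,\qquad T(V_1,H)=\bar V_1.$$

*Proof.* Let $\Gamma=\overline{T(V,H)}$. Since $T(H,H)=0$, we have $V=V_0+\Gamma$.

Lemma 3 gives $T(\Gamma,V_0)=0$. Then (1) gives $N(\Gamma,\Gamma,V_0)=0$. As $T(\Gamma,\Gamma)\subset\bar V_0$, this means $T(\Gamma,\Gamma)=0$. Hence $T(\Gamma,V)=0$, and (1) now gives $N(V,V,\Gamma)=0$. So $\Gamma\subset V_1$, and therefore $\Gamma=V_1$.

We have shown that $T(V_1,V)=0$ and $T(V,H)=\bar V_1$. Finally, (3) gives $N(V_0,H,V)=N(V,H,V_0)=0$, so $T(V_0,H)=0$. The three formulas follow. ∎

## 4. Proof of Theorem A

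Let $H_0=\{z\in E:T(z,E)=0\}$. By (1), $H_0\subset H$. Let $H_1$ be its orthogonal complement in $H$, and put $S=V_1\oplus H_1$. Then
$$E=H_0\oplus V_0\oplus S.\tag{12}$$
By Corollary 4 and (2), $N$ is the direct sum of its restrictions to these three summands.

Over $U$, the space $V_0$ is the image of a smooth bundle map and $H_0$ is the kernel of one. So both have locally constant rank on a dense open subset of $U$. We work on that subset.

*The summands are $D$-parallel.* For sections $v,w$ of $V_0$, (5) gives
$$D_X(T(v,w))=T(D_Xv,w)+T(v,D_Xw)\in T(E,V_0)=\bar V_0.$$
The sections $T(v,w)$ span $\bar V_0$, so $V_0$ is parallel. For a section $z$ of $H_0$ and any $v\in V$, (5) gives
$$N(D_Xz,a,v)=-(D_XN)(z,a,v)=0.$$
Thus $T(D_Xz,a)=0$, and $H_0$ is parallel. So is the orthogonal complement $S$ of $H_0\oplus V_0$.

*The product.* Consider the three real $J$-invariant distributions defined by (12). Like $N$, the tensor $\eta$ is the direct sum of its restrictions to them. Hence they are parallel for $\nabla=D-\eta$, and $g$ is locally a product. Also $(\nabla_XJ)Y=0$ when $X$ and $Y$ are tangent to different factors, so $J$ is a product too. Each factor is then of class $\mathcal{AK}_2$, and its $D$ and $N$ are obtained by restriction.

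*The factors.* On the factor $H_0$ we have $N=0$, so it is Kähler. The factor $V_0$ has zero nullity, and its torsion is parallel by (4).

The factor $S$ has nullity $H_1$. A vector $c\in S$ satisfies $g(\eta_{V_1}V_1,c)=0$ exactly when $T(V_1,c)=0$. This holds for every $c\in V_1$. It holds for no nonzero $c\in H_1$, since such a vector would lie in $H_0$ by (2) and Corollary 4. Hence $\eta_{V_1}V_1=\bar H_1$. Together with $\eta_{\bar V_1}V_1=0$ and the conjugate relations, this says that $(\nabla_{\mathcal V}J)\mathcal V=\mathcal H$ on this factor. So it is special. ∎

## 5. Supplement: the torsion is parallel

Theorem A does not depend on this section. The next theorem is proved in [N2] using a Weitzenböck formula, a further splitting, and the four-dimensional result of [AAD]. We use the tensors $A$ and $\gamma$ and the projected connection of [N2], but none of those three steps.

**Theorem B.** *Every $\mathcal{AK}_2$ manifold has parallel torsion. Consequently the splitting of Theorem A holds near every point of $M$.*

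*Proof.* If $DT=0$, then $H$, $H_0$ and $V_0$ have locally constant rank everywhere, which gives the second assertion.

In general the nullity has locally constant rank on a dense open set. By continuity, it suffices to prove $DN=0$ on the third factor of Theorem A. So assume that $T(V,V)=0$ and that the map
$$H\to S^2V^*,\qquad x\mapsto\gamma_x=N(\cdot,x,\cdot)|_V,$$
is injective. Below, $x,y,z\in H$ and $v,w\in V$, and superscripts denote components.

Let $D'$ be the connection obtained by projecting $D$ to $V$ and to $H$. Put $A_xy=A(x,y)=(D_xy)^V$. Differentiating $N(a,b,y)=0$ gives
$$(D_xN)(a,b,y)=-N(a,b,A(x,y)).$$
So $A$ is symmetric by (7). By (4) and (5), it suffices to prove $A=0$. The tensor $\gamma$ is $D'$-parallel by (5), because $N(H,H,V)$, $N(V,V,V)$ and $N(V,H,H)$ vanish.

By (8), the difference $B=D-D'$ is given by $B_x=A_x$, $B_{\bar x}=-A_x^*$ and $B_v=B_{\bar v}=0$. Here $A_x:H\to V$ and its adjoint are extended by zero. Also
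$$[v,\bar y]\equiv A_y^*v\pmod{V\oplus\bar H}.\tag{13}$$
The curvature $R'$ of $D'$ satisfies
$$R(X,Y)=R'(X,Y)+[B_X,B_Y]+[D'_X,B_Y]-[D'_Y,B_X]-B_{[X,Y]}.$$
So $R'(X,Y)$ is the block-diagonal part of $R(X,Y)$ when $X$ or $Y$ lies in $V\oplus\bar V$. The same formula gives
$$\begin{aligned}
(R(v,x)z)^V&=(D'_vA)(x,z), & (R(x,\bar y)z)^V&=-(D'_{\bar y}A)(x,z),\\
(R(v,\bar y)x)^V&=-A_xA_y^*v, & (R(x,\bar y)v)^V&=R'(x,\bar y)v-A_xA_y^*v.
\end{aligned}\tag{14}$$

*Step 1: curvature.* By (6), $R(y,\bar v)w=R(w,\bar v)y\in H$. So $R'(y,\bar v)$ vanishes on $V$. It annihilates the injective map $\gamma$, so it vanishes on $H$ too. Taking adjoints, $R'(v,\bar y)=0$.

Next consider the identity $R(x,\bar y)v-R(v,\bar y)x=T(T(v,x),\bar y)$ from (6). By (14), its $V$-component is
$$R'(x,\bar y)v=T(T(v,x),\bar y).\tag{15}$$
Its $H$-component is $(R(x,\bar y)v)^H=R'(v,\bar y)x=0$. So every $R(x,\bar y)$ preserves $V$, and by taking adjoints it also preserves $H$. Since $R(v,x)=0$, the first line of (14) now gives
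$$D'_XA=0\qquad(X\in V\oplus\bar H).\tag{16}$$

*Step 2: two commutators.* By (16) and (13),
$$0=R'(v,\bar y)A=-D'_{[v,\bar y]}A=-D'_{A_y^*v}A\qquad\text{for all }y,v.\tag{17}$$
Fix local sections $y,v$ and put $z=A_y^*v$. Then $D'_zA=D'_{\bar z}A=0$. Consequently
$$D_{\bar z}z=A_y^*(D'_{\bar z}v)+A^*_{D'_zy}v,$$
while $D_z\bar z\in\bar H$. By (16) and (17), $D'_{[z,\bar z]}A=0$. Hence the Hermitian endomorphism $K=R'(z,\bar z)$ annihilates $A$. It also annihilates $\gamma$.

*Step 3: signs.* At a point, choose a unitary basis of $V$ with $Ke_i=\lambda_ie_i$. By (15),
$$\lambda_i=\sum_j|\gamma_z(e_i,e_j)|^2\ge0.\tag{18}$$
If $0\neq x\in H$ and $Kx=\kappa x$, then
$$(\kappa+\lambda_i+\lambda_j)\,\gamma_x(e_i,e_j)=0.\tag{19}$$
Since $\gamma_x\ne0$, this forces $\kappa\le0$. Thus $K\ge0$ on $V$ and $K\le0$ on $H$.

As $K$ annihilates $A\in S^2H^*\otimes V$, it follows that $A(\cdot,x)=0$ whenever $\kappa<0$. So $z=A_y^*v$ is orthogonal to all such eigenvectors $x$, and $Kz=0$.

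If some $\gamma_z(e_i,e_j)$ were nonzero, then (19) with $x=z$ would give $\lambda_i=\lambda_j=0$, contradicting (18). Hence $\gamma_z=0$, and so $z=0$. Since $y$ and $v$ were arbitrary, $A=0$. ∎
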